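# The exact mixing threshold for asymptotic normality of sample covariances of random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the stationary random fields on $\mathbb Z^d$ with $2p$ moments, $2<p\le\infty$, whose strong mixing coefficient between two sets of $b$ sites at distance $r$ is $O(b^\tau r^{-\varepsilon})$. We prove that the sample covariances of all these fields satisfy the joint central limit theorem if and only if
$$\varepsilon>d\max\{\tau,\ \min(\tau,1)\,p/(p-2)\}.$$
In this range, the moment bound on the estimator assumed by Li, Genton and Sherman holds automatically, and their summability, nondegeneracy and shape assumptions are unnecessary. At $\varepsilon=\tau d$ the theorem fails even for bounded fields satisfying all their other assumptions. We also treat kernel estimators under Poisson sampling.

## 1. Setting and previous results

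Let $Z=(Z_x)_{x\in\mathbb Z^d}$ be strictly stationary and centered, with $\Gamma(k)=EZ_0Z_k$. Distances are in the maximum norm, and $\mathcal F_A=\sigma(Z_x:x\in A)$. For $b,r\ge1$ let
$$\alpha_b(r)=\sup\{|P(E\cap F)-P(E)P(F)|:\ E\in\mathcal F_A,\ F\in\mathcal F_B,\ |A|,|B|\le b,\ \operatorname{dist}(A,B)\ge r\}.$$
Always $\alpha_b(r)\le1/4$. For $\tau,\varepsilon>0$ we study the standard condition
$$\alpha_b(r)\le Kb^\tau r^{-\varepsilon}\qquad(b,r\ge1).\tag{M}$$

For finite sets $D_n$ put $D_n(k)=D_n\cap(D_n-k)$. Call $(D_n)$ a *Følner sequence* if $|D_n(k)|/|D_n|\to1$ for every $k$. For a finite set $\Lambda$ of lags and large $n$, define
$$\widehat\Gamma_n(k)=\frac1{|D_n(k)|}\sum_{x\in D_n(k)}Z_xZ_{x+k},\qquad T_n=|D_n|^{1/2}\big(\widehat\Gamma_n(k)-\Gamma(k)\big)_{k\in\Lambda}.$$
Write $p^*=p/(p-2)$, with $p^*=1$ when $p=\infty$.

Li, Genton and Sherman (2008, Theorem 1 and Lemma A.2), cited below as LGS, prove $T_n\Rightarrow N(0,\Sigma)$ under (M) with $\tau=1$ and $\varepsilon>d$. They require that the $D_n$ are dilates of one region, that $\Sigma$ is positive definite, and that
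$$\sum_x|\operatorname{cov}(Z_0Z_k,Z_xZ_{x+k'})|<\infty\quad\text{for all }k,k',\tag{S}$$
$$\sup_nE|T_n|^{2+\delta}<\infty\quad\text{for some }\delta>0.\tag{L}$$
Their definition of $\alpha_b$ mentions convex sets, but their proof applies it to unions of blocks. We therefore use arbitrary finite sets. Proposition E covers the convex reading.

Condition (L) is an assumption on the estimator itself. The best results I know that avoid it are the following, expressed for $\|Z_0\|_{2p}<\infty$.

* Central limit theorems with size-dependent coefficients go back to work including Takahata (1983) and Bulinskii (1988). Specialized to (M), the conditions of Lahiri (2003) become $\varepsilon>d\max(4\tau+1,p^*)$, and those of Jenish and Prucha (2012) become $\varepsilon>2d(\tau+p^*)$. Both papers treat more general sums than ours.
* Combining the blocking argument of LGS with the classical fourth-moment bound and truncation gives $\varepsilon>d\max(2,\tau,p^*)$. This is the best range I can obtain from known arguments.
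* Bolthausen (1982) and Dedecker (1998) reach the exponent $dp^*$, but they need a coefficient in which one set is infinite. The rate-free theorems of Bradley (1992) and Bradley and Tone (2017) need bounds uniform in the sizes of both sets. Condition (M) supplies neither.
* El Machkouri, Volný and Wu (2013) treat sample covariances of functions of i.i.d. fields, and Fioravanti and Jentsch (2026) treat linear fields. Bai, Dette and Yuan (2026) treat kernel estimators under size-dependent $\beta$-mixing, in a different sampling regime.

## 2. New results

Put
$$\varepsilon_*=d\max\{\tau,\ \min(\tau,1)\,p^*\}.$$

**Theorem A.** Let $2<p\le\infty$ and $\|Z_0\|_{2p}<\infty$, and assume (M) with $\varepsilon>\varepsilon_*$. For every finite $\Lambda$ there is a matrix $\Sigma$ such that, along every Følner sequence, (L) holds, $\operatorname{Cov}T_n\to\Sigma$, and $T_n\Rightarrow N(0,\Sigma)$. The limit law is unchanged if the data are centered at their sample mean.

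**Theorem B.** Let $d\ge1$, $\tau>0$, $2<p\le\infty$ and $0<\varepsilon\le\varepsilon_*$. There is a centered stationary field with $\|Z_0\|_{2p}<\infty$ satisfying (M) such that, for $\Lambda=\{0\}$ and growing cubes $D_n$, the sequence $T_n$ converges to no normal law, degenerate or not. If $\varepsilon\le\tau d$, the field can be chosen bounded, with (S), with (L) for $\delta=2$, and with $\lim\operatorname{Var}T_n>0$.

For bounded fields with $\tau=1$, the sufficient exponent thus drops from $2d$ to the optimal value $d$. For $\tau<1$ the previous range is enlarged for every $p$, and $\varepsilon$ may even be smaller than $d$.

Theorem A follows from a result on sums over arbitrary finite sets. Write $S_D=\sum_{x\in D}X_x$.

**Theorem C.** Let $X$ be a real, centered, stationary field with $\|X_0\|_p\le1$, satisfying (M) with $\varepsilon>\varepsilon_*$. There are $q>2$ and $c,C>0$, depending only on $d,p,\tau,\varepsilon,K$, such that:

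(a) $\|S_D\|_q\le C|D|^{1/2}$ for every finite $D$. Every $q>2$ with $1/q>1/p+\tau d/(2\varepsilon)$ is admissible, with $C$ then depending also on $q$.

(b) For every nonempty finite $D$, the variable $W=S_D/|D|^{1/2}$ satisfies
$$|Ee^{itW}-e^{-t^2\operatorname{Var}(W)/2}|\le C(1+|t|^3)|D|^{-c}\qquad(t\in\mathbb R).$$

(c) $\operatorname{Var}S_{D_n}/|D_n|$ converges along every Følner sequence, to a limit that does not depend on the sequence.

For $d=\tau=1$, the range of $q$ in (a) is the one Yokoyama (1980) obtained from mixing between entire half-lines.

Section 7 gives the kernel version (Theorem D), and shows that if (S) and (L) are retained, the condition $\sup_b\alpha_b(r)/b=o(r^{-d})$ suffices (Proposition E). By Theorem B, $O(r^{-d})$ does not.

**Method.** A large value of $S_A$ can be detected from a small random sample of the sites of $A$. The event that two distant sums are both large is therefore controlled by mixing coefficients of small sets. This use of sampling is a form of Maurey's empirical method. We combine it with the replication device of Bradley (1993) and a halving recursion like that of Ibragimov (1975).

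Below, $c$ and $C$ denote positive constants that may change from line to line. We use Davydov's inequality: if $U,V$ depend on sets of at most $b$ sites at distance at least $r$, then
$$|\operatorname{cov}(U,V)|\le12\,\alpha_b(r)^{1-2/q}\|U\|_q\|V\|_q\qquad(2<q\le\infty).\tag{1}$$
For complex $U,V$ of modulus at most 1, the bound $16\alpha_b(r)$ holds.

## 3. Two distant sums are rarely both large

In this section $X$ is stationary, not necessarily centered, and $\alpha_b(r)\to0$ as $r\to\infty$ for each $b$.

**Lemma 1.** Let $|A|,|B|\le b$, $\operatorname{dist}(A,B)\ge r$, $E\in\mathcal F_A$ and $F\in\mathcal F_B$. For every $H\ge1$,
$$P(E\cap F)\le P(E)P(F)+4\alpha_H(r)\big(P(E)+P(F)\big)+b/H.$$

*Proof.* Put $s=P(E)+P(F)$ and $\Delta=P(E\cap F)-P(E)P(F)$. We may assume $\Delta>0$ and $b\le H$. Let
$$n=\min\{\lceil1/(2s)\rceil,\lfloor H/b\rfloor\}.$$

Translate $A$ and $B$ by $te_1,2te_1,\dots,nte_1$. For large integers $t$, the union of the translates of $A$ and the union of the translates of $B$ have at most $H$ sites each and are at distance at least $r$. Apply the definition of $\alpha_H(r)$ to the events "no translate of $E$ occurs" and "no translate of $F$ occurs".

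As $t\to\infty$, the $n$ translates of $A\cup B$ become independent. With $a=P(E^c)P(F^c)$ we have $P(E^c\cap F^c)=a+\Delta$. In the limit,
$$\alpha_H(r)\ge(a+\Delta)^n-a^n\ge n\Delta a^{n-1}\ge n\Delta\big(1-(n-1)s\big)\ge n\Delta/2.$$
Finally use $1/n\le2s+2b/H$ and $\alpha_H(r)\le1/4$. ∎

**Lemma 2.** Let $2<q<p$, $\|X_0\|_p\le1$, $|A|,|B|\le N$, $\operatorname{dist}(A,B)\ge r$ and $H\ge3$. Put $m_s=\|S_A\|_s+\|S_B\|_s$. Then
$$\big\|\min(|S_A|,|S_B|)\big\|_q\le C_q\Big[m_{q/2}+\alpha_H(r)^{1/q}m_q+NH^{1/p-1/q}(\log H)^{1/q}\Big].$$

*Proof.* We may assume $A$ and $B$ are nonempty. Suppose first that $|X_0|\le M$. Fix $0<y\le NM$ and put $b=\lceil18(NM/y)^2\log H\rceil$.

Draw $x_1,\dots,x_b$ independently and uniformly from $A$, independently of $X$, and set $\widehat S_A=(|A|/b)\sum_iX_{x_i}$. Define $\widehat S_B$ from a second, independent sample. Hoeffding's inequality, applied given $X$, yields
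$$P(|\widehat S_A-S_A|>y/3)\le2\exp\big(-by^2/(18N^2M^2)\big)\le2/H,$$
and likewise for $B$.

Let $E=\{|\widehat S_A|>2y/3\}$ and $F=\{|\widehat S_B|>2y/3\}$. Let $t_A(y)=P(|S_A|>y/3)$, and define $t_B$ similarly. Then
$$P(E)\le t_A+2/H,\quad P(F)\le t_B+2/H,\quad P(|S_A|>y,|S_B|>y)\le P(E\cap F)+4/H.$$

Given the samples, $E$ and $F$ each depend on at most $b$ sites. Apply Lemma 1 and average over the samples. The product term averages to $P(E)P(F)$ because the two samples are independent. Hence
$$P(|S_A|>y,|S_B|>y)\le t_At_B+4\alpha_H(r)(t_A+t_B)+C\Big(\frac{NM}y\Big)^2\frac{\log H}H.$$

Integrate against $qy^{q-1}dy$ over $(0,NM)$. If $S_B'$ is a copy of $S_B$ independent of $S_A$, the first term contributes at most
$$3^qE\min(|S_A|,|S_B'|)^q\le3^qE|S_A|^{q/2}E|S_B|^{q/2}.$$
The last term is integrable because $q>2$. We obtain
$$E\min(|S_A|,|S_B|)^q\le C_q\big[m_{q/2}^q+\alpha_H(r)m_q^q+(NM)^qH^{-1}\log H\big].\tag{2}$$

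For $p=\infty$, take $M=1$. Otherwise apply (2) to $X_x1\{|X_x|\le M\}$ with $M=H^{1/p}$. This truncation changes each of $S_A,S_B$ in $L^q$ by at most $NM^{1-p/q}=NH^{1/p-1/q}$, which proves the lemma. ∎

## 4. Proof of Theorem C

Let $Q_\ell=\{0,\dots,\ell-1\}^d$. Let $\mathcal Q(\ell,u)$ be the partition of $\mathbb Z^d$ into the cubes $u+\ell z+Q_\ell$, $z\in\mathbb Z^d$. For an integer $1\le g\le\ell$, its *corridors of width $g$* consist of the sites $x$ with $(x_i-u_i)\bmod\ell<g$ for some $i$.

If $u$ is uniform modulo $\ell$, a given site lies in the corridors with probability at most $dg/\ell$. Choosing a good $u$ gives the following decomposition.

> (★) Every finite $D$ is the disjoint union of a set $R$ with $|R|\le dg|D|/\ell$ and of *cells* that have at most $\ell^d$ sites each and are at mutual distance at least $g$.

Define
$$w_s(N)=\sup_{1\le|D|\le N}\|S_D\|_s/|D|^{1/2}.$$
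If $s\le p$ and $\|X_0\|_p\le1$, then $w_s(N)\le\sqrt N<\infty$.

### 4.1 Higher moments are controlled by the variance

**Lemma 3.** Let $\|X_0\|_p\le1$, $q>2$, $\gamma>0$ and $\gamma(1/q-1/p)>d/2$. Suppose $\alpha_{r^\gamma}(r)\le\kappa(r)$, where $\kappa(r)\to0$. Then
$$w_q(N)\le C(1+w_2(N))\qquad(N\ge1),$$
where $C$ depends only on $d,p,q,\gamma,\kappa$.

*Proof.* Put $w=w_q(N)$, $\rho=(2/3)^{1/2-1/q}<1$ and $\delta=(1-\rho)/3$. Let $|D|=n$ with $n_0\le n\le N$, where $n_0$ is a large constant.

Use (★) with $\ell=\lfloor(n/3)^{1/d}\rfloor$ and $g=\lfloor\delta^2\ell/d\rfloor$. Then $g\asymp n^{1/d}$ and $|R|\le\delta^2n$. Add cells to a set $A$ until $|A|\ge n/3$ or no cells remain, and let $B$ be the union of the other cells. Both sets have at most $2n/3$ sites. Therefore
$$E|S_A|^q+E|S_B|^q\le w^q(|A|^{q/2}+|B|^{q/2})\le(\rho w\sqrt n)^q.$$
Pointwise,
$$|S_D|\le(|S_A|^q+|S_B|^q)^{1/q}+\min(|S_A|,|S_B|)+|S_R|.$$

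Apply Lemma 2 with size bound $n$, $r=g$ and $H=g^\gamma$. Its last term is $o(\sqrt n)$ by the hypothesis on $\gamma$. Thus
$$\|S_D\|_q/\sqrt n\le\big(\rho+\delta+C\kappa(g)^{1/q}\big)w+C\big(1+w_{q/2}(N)\big).$$

Choose $n_0$ so that $C\kappa(g)^{1/q}\le\delta$ for $n\ge n_0$. The coefficient of $w$ is then at most $1-\delta$. For $n<n_0$, the left side is at most $\sqrt{n_0}$. Taking the supremum over $D$ and rearranging gives
$$w_q(N)\le C(1+w_{q/2}(N)).$$
If $q\le4$ we are done. Otherwise $q/2$ also satisfies the hypotheses, and we iterate. ∎

### 4.2 The variance is nearly local

For centered $X$ define
$$V_\ell(D)=\sum_{x,y\in D}E(X_xX_y)\prod_{i=1}^d(1-|x_i-y_i|/\ell)_+.$$

**Lemma 4.** Suppose $X_0\in L^q$ with $q>2$, and $\alpha_{r^\gamma}(r)\le Kr^{-a}$ with $\gamma>d$ and $a>0$. For all finite $D$ and integers $\ell\ge1$,
$$|\operatorname{Var}S_D-V_\ell(D)|\le C\ell^{-c}w_q(|D|)^2|D|,$$
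where $c,C$ depend only on $d,q,\gamma,a,K$.

*Proof.* Let $u$ be uniform on $Q_{2\ell}$. The product in the definition of $V_\ell$ is the probability that $x$ and $y$ lie in the same cube of $\mathcal Q(\ell,u)$. Hence
$$V_\ell(D)=E_u\sum_{Q\in\mathcal Q(\ell,u)}\operatorname{Var}S_{D\cap Q},$$
and the same holds with $2\ell$ in place of $\ell$.

Put $w=w_q(|D|)$ and $g=\lceil\ell^{d/\gamma}\rceil\le\ell$. Let $R$ be the part of $D$ in the corridors of width $g$ of $\mathcal Q(\ell,u)$.

Each $Q\in\mathcal Q(2\ell,u)$ consists of $2^d$ cubes of $\mathcal Q(\ell,u)$. Take two distinct ones, $Q'$ and $Q''$. Without their corridor sites, they have at most $\ell^d\le g^\gamma$ sites each and are at distance at least $g$. Use (1) for these parts and Cauchy–Schwarz for the terms involving $R$:
$$|\operatorname{cov}(S_{D\cap Q'},S_{D\cap Q''})|\le Cw^2\big(g^{-a(1-2/q)}|D\cap Q|+|D\cap Q|^{1/2}|R\cap Q|^{1/2}\big).$$

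Sum over $Q',Q'',Q$ and average over $u$. By Cauchy–Schwarz and $E_u|R|\le dg|D|/\ell$,
$$|V_{2\ell}(D)-V_\ell(D)|\le Cw^2|D|\big(g^{-a(1-2/q)}+(g/\ell)^{1/2}\big)\le C\ell^{-c}w^2|D|.$$
Sum this over $\ell,2\ell,4\ell,\dots$, noting that $V_{2^j\ell}(D)\to\operatorname{Var}S_D$. ∎

### 4.3 Part (a)

Suppose first that $q>2$ and $1/q>1/p+\tau d/(2\varepsilon)$. Such a $q$ exists exactly when $\varepsilon>\tau dp^*$, which covers the cases $\tau\le1$ and $p=\infty$.

Choose $\gamma<\varepsilon/\tau$ with $\gamma(1/q-1/p)>d/2$. Then $\gamma>d$ and $\alpha_{r^\gamma}(r)\le Kr^{-(\varepsilon-\tau\gamma)}$. Since $V_\ell(D)\le\ell^d|D|$, Lemmas 3 and 4 give
$$w_2(N)^2\le\ell^d+C\ell^{-c}\big(1+w_2(N)^2\big).$$
Fix $\ell$ with $C\ell^{-c}\le1/2$. Then $w_2(N)$ is bounded uniformly in $N$, and by Lemma 3 so is $w_q(N)$.

It remains to treat $\tau>1$ and $p<\infty$, where $\varepsilon>\max(\tau d,dp^*)$. Let $\mu$ be the law of $X_0$ and consider the linear map
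$$f\mapsto|D|^{-1/2}\sum_{x\in D}\big(f(X_x)-Ef(X_0)\big).$$
By the case just proved, it is bounded from $L^\infty(\mu)$ to $L^{q_0}$ for some $q_0>2$. Choose $p_0\in(2,p)$ with $\varepsilon(1-2/p_0)>d$. Summing (1) over pairs of sites shows that the map is also bounded from $L^{p_0}(\mu)$ to $L^2$. Both bounds are uniform in $D$ and $\mu$.

By the Riesz–Thorin theorem with $\theta=p_0/p$, it is uniformly bounded from $L^p(\mu)$ to $L^q$, where
$$1/q=\theta/2+(1-\theta)/q_0<1/2.$$
Take $f(x)=x$. ∎

### 4.4 Parts (b) and (c)

Fix $q\in(2,3]$ for which (a) holds. Fix $\gamma\in(d,\varepsilon/\tau)$ and put $a=\varepsilon-\tau\gamma$.

Along a Følner sequence,
$$V_\ell(D_n)/|D_n|\to s_\ell:=\sum_hE(X_0X_h)\prod_i(1-|h_i|/\ell)_+.$$
By (a) and Lemma 4, the upper and lower limits of $\operatorname{Var}S_{D_n}/|D_n|$ are within $C\ell^{-c}$ of $s_\ell$. Letting $\ell\to\infty$ proves (c).

For (b), we may assume that $N=|D|$ is large. Choose $\beta>0$ with $(1-\beta)/d>1/\gamma$ and $\beta<a(1-2/q)/\gamma$. Use (★) with $\ell=\lfloor N^{(1-\beta)/d}\rfloor$ and $g=\lceil N^{1/\gamma}\rceil$. Note that $\alpha_N(g)\le KN^{-a/\gamma}$.

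Group the cells greedily into $m\le N^\beta+1$ sets $A_j$, each with at most $2N^{1-\beta}$ sites. Put $\xi_j=S_{A_j}/\sqrt N$. By (a) and (1),
$$\Big\|W-\sum_j\xi_j\Big\|_2\le C(g/\ell)^{1/2},\qquad\sum_jE|\xi_j|^q\le CN^{-\beta(q/2-1)},$$
$$\Big|Ee^{it\sum_j\xi_j}-\prod_jEe^{it\xi_j}\Big|\le16m\,\alpha_N(g),\qquad\sum_{j\ne j'}|E\xi_j\xi_{j'}|\le Cm\,\alpha_N(g)^{1-2/q}.$$
All four bounds are $O(N^{-c})$. The first and last give $|\operatorname{Var}W-\sum_jE\xi_j^2|=O(N^{-c})$. Taylor's formula gives
$$|Ee^{it\xi_j}-e^{-t^2E\xi_j^2/2}|\le C|t|^qE|\xi_j|^q.$$
Adding these errors proves (b). ∎

## 5. Proof of Theorem A

Put $X^k_x=Z_xZ_{x+k}-\Gamma(k)$, and write $S^k_D$ for its sums. Any linear combination of the fields $X^k$, $k\in\Lambda$, is centered, stationary and in $L^p$. It satisfies (M) with a larger $K$, because its value at $x$ depends on a fixed finite window around $x$. So Theorem C applies to it. Moreover,
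$$T_n(k)=\frac{|D_n|}{|D_n(k)|}\cdot\frac{S^k_{D_n}-S^k_{D_n\setminus D_n(k)}}{|D_n|^{1/2}}.\tag{3}$$
By Theorem C(a), $T_n(k)-S^k_{D_n}/|D_n|^{1/2}\to0$ in $L^q$, and (L) holds. Part (c) and polarization give $\Sigma$. Part (b) and the Cramér–Wold device give the limit law.

Centering at the sample mean changes $\widehat\Gamma_n(k)$ by $\bar Z^2-\bar Z(\bar Z'+\bar Z'')$, where the three averages are over $D_n$, $D_n(k)$ and $D_n(k)+k$. By Theorem C(a) applied to $Z$, this is $O_P(|D_n|^{-1})$. ∎

## 6. Proof of Theorem B

If $\varepsilon\le\varepsilon_*$, then either $\varepsilon\le\tau d$, or $p<\infty$ and $\varepsilon\le\min(\tau,1)dp^*$. We give one example for each case. In both, $(\theta_x)$ denotes i.i.d. symmetric signs independent of everything else.

We use one elementary fact. Suppose the law of $X$ on $A\cup B$ is within total variation distance $t$ of a law under which the restrictions to $A$ and $B$ are independent. Then the mixing coefficient of $(X,\theta)$ between $A$ and $B$ is at most $3t$.

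### 6.1 The case $\varepsilon\le\tau d$

We hide a non-Gaussian component at every scale, in the spirit of Herrndorf (1983) and Bradley and Pruss (2009).

Fix an even integer $m\ge\max(8,2\tau)$. Let $\mu$ be the $(m/2)$-point Gauss quadrature law for $N(0,1)$. It has finite support and standard normal moments of all orders below $m$. Its $m$th moment differs from the normal one by some $\Delta\ne0$, since the square of the Hermite polynomial of degree $m/2$ vanishes on its support.

**Step 1: modified white noise.** Let $L\in\{4,8,16,\dots\}$ and $N=L^d$. Mark sites independently with probability $\frac12(2L)^{-d}$. *Select* the cube $u+Q_L$ if $u$ is marked and no other site at distance less than $L$ from $u$ is marked. Selected cubes are disjoint, and each cube is selected with probability at least $\frac14(2L)^{-d}$.

Let $\eta$ be an independent i.i.d. $N(0,1)$ field, let $e_Q=N^{-1/2}1_Q$, and let the $\xi_Q$ be further independent variables with law $\mu$. Define the stationary field
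$$\widetilde\eta=\eta+\sum_{Q\text{ selected}}\big(\xi_Q-\langle\eta,e_Q\rangle\big)e_Q.$$
Given the marks, this replaces some orthonormal Gaussian coordinates of $\eta$ by the $\xi_Q$. So $\widetilde\eta$ and $\eta$ have the same joint moments of all orders below $m$. For finitely supported $a$ and $s<\infty$, we also have
$$\|\langle a,\widetilde\eta\rangle\|_s\le C_s|a|_2,\qquad E\langle a,\widetilde\eta\rangle^m-E\langle a,\eta\rangle^m=\Delta\,E\sum_{Q\text{ selected}}\langle a,e_Q\rangle^m.\tag{4}$$
The inequality is the usual bound for sums of independent sub-Gaussian variables. The identity follows by expanding the power, since only the monomials $\xi_Q^m$ change expectation.

**Step 2: the field.** For small $\delta>0$ let
$$\phi_L=\delta N^{-1}(1_{Q_L}-1_{Q_L+Le_1}),\qquad Y_L(x)=\sum_u\phi_L(u-x)\widetilde\eta_u,$$
using independent constructions for different $L$. By (4), $\|Y_L(x)\|_s\le C_sL^{-d/2}$. Also, $Y_L(x)$ depends only on independent inputs at distance less than $4L$ from $x$.

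Normalize spectral densities so that white noise has density 1. Then $Y_L$ has spectral density $|\widehat\phi_L|^2$, and on $[-\pi,\pi]^d$,
$$|\widehat\phi_L(\lambda)|\le\delta\,|1-e^{iL\lambda_1}|\,\Big|\frac1L\sum_{j=0}^{L-1}e^{ij\lambda_1}\Big|\le\delta\min\Big(L|\lambda_1|,\frac{2\pi}{L|\lambda_1|}\Big).$$
Since $L$ is dyadic, we can fix $\delta$ so that $\sum_L|\widehat\phi_L|^2\le1/2$.

Let $G$ be an independent centered stationary Gaussian field with spectral density $1-\sum_L|\widehat\phi_L|^2$. We may write $G=G^0+G^1$ with independent summands, where $G^0$ is i.i.d. $N(0,1/2)$. Set
$$X=G+\sum_LY_L,\qquad Z_x=\theta_x\sqrt{2+\sin X_x}.$$
The series converges in every $L^s$ with $s<\infty$, and $EX_0^2=1$. The field $Z$ is bounded, centered and stationary.

**Step 3: mixing.** Let $|A|,|B|\le b$ and $\operatorname{dist}(A,B)\ge r$. Put $V=\sum_{L>r/8}Y_L$. Let $V'$ be an independent centered Gaussian field with the same covariance, and let $X'=X-V+V'$.

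The restrictions of $X'$ to $A$ and $B$ are independent. Indeed, this holds for each $Y_L$ with $L\le r/8$. It also holds for the Gaussian field $G+V'$, whose covariance is that of white noise minus the covariances of those $Y_L$.

Now restrict all fields to $A\cup B$. The vectors $V$ and $V'$ have the same joint moments of orders below $m$. By Minkowski's inequality,
$$E|V|_2^m+E|V'|_2^m\le C(b/r^d)^{m/2}.$$
For a Borel set $F$, put $h(v)=P(X-V+v\in F)$. This is the convolution of a $[0,1]$-valued function with the density of $G^0$. By rotation invariance of that density,
$$\Big|\frac{d^m}{dt^m}h(tv)\Big|\le C_m|v|_2^m,$$
with $C_m$ independent of the dimension. The Taylor polynomial of $h$ at 0 of degree $m-1$ has the same expectation at $V$ and at $V'$. Hence
$$|P(X\in F)-P(X'\in F)|=|Eh(V)-Eh(V')|\le C(b/r^d)^{m/2}.$$
It follows that $Z$, and also $X$, satisfies
$$\alpha_b(r)\le C(b/r^d)^{m/2}.\tag{5}$$
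Since $\alpha_b(r)\le\alpha_b(r)^{2\tau/m}$, condition (M) holds for every $\varepsilon\le\tau d$.

For fixed $b$, (5) gives $\alpha_b(r)=O(r^{-4d})$. So (S) holds, and $\operatorname{Var}T_n$ converges. Four sites with diameter $t$ can be split into two groups at distance at least $t/3$. The joint cumulant of $Z^2$ at those sites is therefore $O((1+t)^{-4d})$, which is summable over three of the sites. This proves (L) with exponent 4.

**Step 4: no normal limit.** On the cube $Q_L$, the statistic $T_n$ for $\Lambda=\{0\}$ equals
$$W_L=N^{-1/2}\sum_{x\in Q_L}(\sin X_x-E\sin X_0).$$
Put $U=X-Y_L$, which is independent of $Y_L$. Put $c_L=E\cos U_0$. Since $EU_0^2\le1$, we have $c_L\in[1/2,1]$. Expand
$$\sin X_x=\sin U_x+Y_L(x)\cos U_x+O(Y_L(x)^2).$$
The remainders contribute $O(N^{-1/2})$ to $W_L$ in $L^1$. By independence,
$$E\Big|N^{-1/2}\sum_{x\in Q_L}(\cos U_x-c_L)Y_L(x)\Big|^2\le\frac C{N^2}\sum_{x,y\in Q_L}|\operatorname{cov}(\cos U_x,\cos U_y)|.$$
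This tends to 0: replacing $U$ by $X$ changes each covariance by $O(N^{-1/2})$, and (5) applies to $X$. Thus
$$W_L=I_L+c_LJ_L+o_P(1),\qquad J_L=N^{-1/2}\sum_{x\in Q_L}Y_L(x),\tag{6}$$
where $I_L$ is a function of $U$ and is independent of $J_L$.

We have $J_L=\langle a,\widetilde\eta\rangle$ with $a=\phi_L*e_{Q_L}$ and $|a|_2\le2\delta$. By (4), every moment of $J_L$ is bounded in $L$. If $-L/4\le u_i\le0$ for all $i$, then
$$\langle a,e_{u+Q_L}\rangle=N^{-1}\sum_{x,z\in Q_L}\phi_L(u+z-x)\ge\delta8^{-d}.$$
Indeed, no term is negative, and each term with $z_i\ge L/2$ and $x_i<L/4$ for all $i$ equals $\delta/N$.

There are at least $(L/4)^d$ such $u$, and each corresponding cube is selected with probability at least $\frac14(2L)^{-d}$. As $m$ is even, (4) gives
$$\big|EJ_L^m-(m-1)!!\,(EJ_L^2)^{m/2}\big|\ge c>0.$$
So no subsequential limit of $J_L$ is normal or constant.

Suppose $W_L$ converged to a normal law, possibly degenerate. By (6), $I_L$ would be tight. Along a subsequence, the limit would then be the law of $I+c_\infty J$, with $I,J$ independent, $c_\infty\ge1/2$, and $J$ a limit of $J_L$. Cramér's decomposition theorem forces $J$ to be normal or constant, a contradiction. In particular $W_L$ does not tend to 0 in probability, so $\lim\operatorname{Var}W_L>0$.

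### 6.2 The case $p<\infty$, $\varepsilon\le\min(\tau,1)dp^*$

This is a spatial version of the rare long excursions in Davydov (1973) and Doukhan, Massart and Rio (1994). Put $\gamma=dp^*$. For $j\ge1$ let
$$L_j=2^j,\qquad\pi_j=L_j^{-\gamma},\qquad h_j=L_j^{\gamma/p}j^{-1/2}.$$
Let $P_{j,u}$ be independent Poisson variables with means $\pi_jL_j^{-d}$, and set
$$Y_j(x)=h_j\sum_{u\in x+Q_{L_j}}P_{j,u},\qquad X=\sum_jY_j,\qquad Z_x=\theta_x\sqrt{X_x}.$$
We have $\sum_jEY_j(0)<\infty$ and $\sum_jEY_j(0)^p\le C\sum_jj^{-p/2}<\infty$. Rosenthal's inequality for nonnegative summands gives $X_0\in L^p$, so $Z_0\in L^{2p}$.

The fields $Y_j$ with $L_j\le r$ are independent on sets at distance at least $r$. The remaining $Y_j$ all vanish on a given set of $2b$ sites, except with probability at most $2b\sum_{L_j>r}\pi_j$. Hence $\alpha_b(r)\le Cbr^{-\gamma}$. Raising this to the power $\min(\tau,1)$ gives (M).

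The sum of all covariances of $Y_j$ is $h_j^2\pi_jL_j^d=1/j$. For fixed $J$, the field $\sum_{j\le J}Y_j$ is finitely dependent. Its contribution to $T_n$ therefore converges to $N(0,\sum_{j\le J}1/j)$, and it is independent of the rest of $T_n$. For every $t>0$,
$$\limsup_nP(|T_n|\le t)\le t\Big(\sum_{j\le J}1/j\Big)^{-1/2}.$$
Letting $J\to\infty$ shows that $T_n$ is not tight. This completes the proof of Theorem B. ∎

## 7. Two further results

In this section $\mathcal A\subset\mathbb R^d$ is a nonempty bounded open set whose boundary has measure zero.

### 7.1 Poisson sampling

Let $Z$ be a centered, stationary, jointly measurable field on $\mathbb R^d$ that is continuous in probability. Define $\alpha_b(r)$ using finite subsets of $\mathbb R^d$. Let $\Pi$ be an independent Poisson process of intensity $\nu$, and let $D_n=n\mathcal A$ have volume $v_n$.

Let $\psi$ be a bounded, symmetric, compactly supported density, and put $\psi_n=\lambda_n^{-d}\psi(\cdot/\lambda_n)$. Define
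$$\widetilde\Gamma_n(k)=\frac1{\nu^2v_n}\sum_{s\ne t\in\Pi\cap D_n}\psi_n(k-s+t)Z_sZ_t.$$

**Theorem D.** Assume $\|Z_0\|_{2p}<\infty$ and (M) with $\varepsilon>\varepsilon_*$. Let $\lambda_n\to0$ and $\lambda_n^dv_n\to\infty$. For finite $\Lambda\subset\mathbb R^d$, the vector $(\lambda_n^dv_n)^{1/2}(\widetilde\Gamma_n(k)-E\widetilde\Gamma_n(k))_{k\in\Lambda}$ converges to $N(0,\widetilde\Sigma)$, where
$$\widetilde\Sigma_{kk'}=\nu^{-2}\|\psi\|_2^2\,E(Z_0^2Z_k^2)\,(1_{k=k'}+1_{k=-k'}).$$

This is the counterpart of Theorem 4 of LGS, without their moment assumption on the estimator or their integrability assumptions on the covariance and fourth cumulant.

*Proof.* We drop the index $n$. Before centering, a linear combination with coefficients $a_k$ equals $U=\sum_{s\ne t\in\Pi}f(s,t)$, where
$$f(s,t)=\nu^{-2}(\lambda^d/v)^{1/2}J(t-s)Z_sZ_t1_{s,t\in D},\qquad J(h)=\tfrac12\sum_ka_k\big(\psi_n(h-k)+\psi_n(h+k)\big).$$
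Here $\|J\|_1\le C$ and $\|J\|_\infty\le C\lambda^{-d}$. The support of $J$ is uniformly bounded and has volume $O(\lambda^d)$.

*The conditional mean.* We have
$$E(U\mid Z)=(\lambda^d/v)^{1/2}\int J(h)\int_{D\cap(D-h)}Z_sZ_{s+h}\,ds\,dh.$$
The inner integral is the average over $u\in[0,1)^d$ of a sum over $O(v)$ points of $u+\mathbb Z^d$. Theorem C(a) applies to these sums after centering, uniformly in $u$ and in bounded $h$. By Minkowski's inequality, $\|E(U\mid Z)-EU\|_2=O(\lambda^{d/2})$. So it suffices to treat $U^\circ=U-E(U\mid Z)$.

*The conditional variance.* The Mecke formula gives
$$\operatorname{Var}(U\mid Z)=2\nu^2\iint f^2+4\nu^3\int\Big(\int f(s,t)\,dt\Big)^2ds.\tag{7}$$
With $M_2=\sup_{s,t}\|Z_sZ_t\|_2^2$, the two terms have expectations at most $CM_2$ and $C\lambda^dM_2$.

Let $Z'$ be $Z$ clipped to $[-M,M]$. Apply the same bounds with $Z_sZ_t-Z_s'Z_t'$ in place of $Z_sZ_t$. They show that clipping changes $U^\circ$ in $L^2$ by at most $C\|Z_0\|_4\|Z_0-Z_0'\|_4$, uniformly in $n$. The matrix $\widetilde\Sigma$ for $Z'$ converges to that for $Z$ as $M\to\infty$. We may therefore assume that $Z$ is bounded; centering is no longer needed.

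Since $\alpha_2(r)\to0$,
$$v^{-1}\int_{D\cap(D-h)}Z_s^2Z_{s+h}^2\,ds\to EZ_0^2Z_h^2$$
in $L^2$, uniformly for bounded $h$. The limit is continuous and even in $h$. Substituting in (7) gives $\operatorname{Var}(U\mid Z)\to a^{\mathsf T}\widetilde\Sigma a$ in $L^1$. If this limit is zero, we are done.

*Conditional normality.* Write $U=\sum_xU_x$ according to the unit cube containing $s$. Given $Z$, the $U_x$ are finitely dependent, with range bounded in $n$. Also $|U_x|\le C(\lambda^dv)^{-1/2}N_x$, where $N_x$ counts the pairs $s\ne t$ with $s$ in that cube and $t-s\in\operatorname{supp}J$.

We have $N_x\le\Pi(B_x)^2$ for a ball $B_x$ of fixed radius. By the Mecke formula,
$$EN_x^3\le E\big[N_x\Pi(B_x)^4\big]\le C\lambda^d.$$
Thus $\sum_xE(|U_x|^3\mid Z)\le C(\lambda^dv)^{-1/2}\to0$.

Chen and Shao (2004, Theorem 2.6) prove the following for a centered, finitely dependent field whose sum has variance 1. The Kolmogorov distance of the sum from $N(0,1)$ is at most a constant, depending only on $d$ and the range, times the sum of the third absolute moments. Applying this given $Z$ completes the proof. ∎

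### 7.2 The endpoint when (S) and (L) are retained

We return to $\mathbb Z^d$. The following is a blocking argument in the spirit of Denker (1986).

**Proposition E.** Assume $EZ_0^4<\infty$ and (S). Assume that $|T_n|^2$ is uniformly integrable when $D_n=Q_n$, and that $\alpha_{Mr^d}(r)\to0$ as $r\to\infty$ for every $M\ge1$. It suffices to compute these coefficients over rectangular boxes. Then $T_n$ is asymptotically normal for $D_n=n\mathcal A\cap\mathbb Z^d$.

*Proof.* Let $X$ be a linear combination of the fields $X^k$. By (S), $\operatorname{Var}S_D\le C|D|$ for all $D$, and $\operatorname{Var}S_{D_n}/|D_n|$ has a common limit along all Følner sequences. By (3), it suffices to treat $S_{D_n}$, and $S_{Q_n}^2/|Q_n|$ is uniformly integrable.

Fix a small $\eta>0$. Keep the cubes of $\mathcal Q(\lfloor\eta n\rfloor,0)$ contained in $D_n$, and delete corridors of width $\lfloor\eta^2n\rfloor$. This leaves a bounded number of congruent cubes, each containing a fraction $O(\eta^d)$ of $D_n$. The uncovered fraction tends to 0 as $n\to\infty$ and then $\eta\to0$, so its contribution is negligible in $L^2$.

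Split the family of cubes recursively by coordinate hyperplanes. Each split separates two boxes with $O(n^d)$ sites at distance at least $\lfloor\eta^2n\rfloor$. The characteristic function of the total therefore factorizes, up to an error tending to 0 as $n\to\infty$. For independent copies of the block sums, uniform integrability gives Lindeberg's condition as $\eta\to0$, uniformly in large $n$. ∎
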